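\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title{Nets of quadrics, six points in the plane\\ and the symmetric Strassen equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ottaviani's theorem says that, for even $n\ge 4$, the $(\frac{3n}{2}-1)$-secant variety of the $\OO(1,2)$-embedding of $\PP^2\times\PP^{n-1}$ is a Pfaffian hypersurface, although a count of parameters predicts the whole space. We give a short, self-contained proof with no induction. Tangent hyperplanes are encoded by skew-symmetric matrices, and these are controlled by the fact that six general points impose independent conditions on conics. The same argument gives the dimensions of all the secant varieties, and L\"uroth's theorem on plane quartics.
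\end{abstract}

\section{Introduction}

Counting constants suggests that a general plane quartic passes through the ten vertices of some complete pentagon. It also suggests that three general quadrics in four variables are combinations of the same five squares. Both predictions are wrong by one dimension. The first failure was discovered by L\"uroth \cite{L}. The second goes back to Frahm \cite{Fr} and to E.~Toeplitz \cite{T}, who wrote down the obstructing invariant; see \cite{CaCh} for a modern treatment.

Ottaviani \cite{O} placed the second example in an infinite series, parallel to the one found by Strassen \cite{S} for tensors without symmetry. Write $X$ for the $\OO(1,2)$-embedding of $\PP^2\times\PP^{n-1}$. A point $\phi$ of its ambient space is a triple $(P,Q,R)$ of symmetric $n\times n$ matrices, and it determines the skew-symmetric matrix
\begin{equation}\label{S}
S_\phi=\begin{bmatrix}0&P&Q\\-P&0&R\\-Q&-R&0\end{bmatrix}.
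\end{equation}
His theorem states that, for even $n\ge4$, the secant variety $\sigma_{3n/2-1}(X)$ is the hypersurface of degree $3n/2$ with equation $\Pf S_\phi=0$. This is Theorem~4.1 of \cite{O} together with the remark after it. (The abstract of \cite{O} has the index $n+1$, which is correct only for $n=4$; see Remark~\ref{index}.)

That the Pfaffian vanishes on the secant variety is immediate. The work lies in showing that the codimension is no more than one, and that the Pfaffian has no extra factor. For this, \cite{O} refers to the method of \cite[Lemma~4.4]{S}, a computation of tangent spaces at selected points. Abo and Brambilla \cite[\S5]{AB} gave a detailed proof that the codimension is one. They pass from $n-2$ to $n$ by specializing double points to a subvariety of codimension two, adapting \cite{BO}. The inductive step rests on auxiliary interpolation statements, which need proofs of their own, and the case $n=4$ is taken as known. Their method is extended in \cite{DK}, and equations for the lower secant varieties of $X$ are found in \cite{CEO}.

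Our proof treats all $n$ at once. A hyperplane tangent to $X$ at points $u_i\otimes v_i^2$ is a symmetric bilinear map $\psi$ satisfying
$$\psi(v_i,v_j)=c_{ij}\,u_i\wedge u_j$$
for a skew-symmetric matrix $(c_{ij})$. Pairing this matrix with the symmetric products $u_iu_j$ turns linear relations among the $v_i$ into linear relations among the squares $u_i^2$. For a suitable choice of the $v_i$, each of these involves at most six squares, and so is trivial. It follows that a single entry of $(c_{ij})$ determines all the others, which is the required bound. The irreducibility of the Pfaffian is read off from its restriction to block diagonal matrices.

Several ingredients are borrowed. The matrix (\ref{S}) and the bound on its rank are from \cite{O}. Taking the $v_i$ to be basis vectors and short sums of them follows \cite{S} and \cite[\S4]{O}. Our grouping of the points in triples mirrors the inductive step of \cite{AB}, where an auxiliary statement about two triples also appears. That a connected group preserves each factor of an invariant is a standard device. What is new, as far as we know, is the argument of Section~\ref{conics}, which replaces the induction, the auxiliary statements and the initial case by the one identity (\ref{key}).

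Section~\ref{notations} fixes the notation and Section~\ref{conics} bounds the codimension. The proof of Ottaviani's theorem (Theorem~\ref{main}) is completed in Section~\ref{pfaffian}. The last two sections are not needed for it. Section~\ref{others} recovers the dimensions of all the secant varieties of $X$, first found in \cite{AB}. Section~\ref{luroth} recovers the link with L\"uroth quartics made in \cite{O}, without using theta characteristics. We do not discuss the applications to symplectic bundles in \cite{O}.

\section{Notations and tangent hyperplanes}\label{notations}

Throughout, $U$ and $V$ are complex vector spaces with $\dim U=3$ and $\dim V=n$. We put $N=\dim (U\otimes S^2V)=3\binom{n+1}{2}$. The variety $X\subset\PP(U\otimes S^2V)$ consists of the classes of the nonzero tensors $u\otimes v^2$. The affine cone over its $k$-secant variety $\sigma_k(X)$ is the closure of the image of
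$$\Phi_k\colon (U\times V)^k\longrightarrow U\otimes S^2V,\qquad (u_i,v_i)_i\longmapsto\sum_{i=1}^k u_i\otimes v_i^2 .$$
In particular $\sigma_k(X)$ is irreducible. The cone over $X$ has dimension $n+2$, so
\begin{equation}\label{expected}
\codim\sigma_k(X)\ge\max\{0,\,N-k(n+2)\}.
\end{equation}
One calls $X$ \emph{$k$-defective} if this inequality is strict.

Fix an isomorphism $\wedge^3U\simeq\CC$, so that $\wedge^2U=U^\vee$. A linear form on $U\otimes S^2V$ is then the same as a symmetric bilinear map $\psi\colon V\times V\to\wedge^2U$, acting by $u\otimes vw\mapsto u\wedge\psi(v,w)$. We need only the easy half of Terracini's lemma.

\begin{lemma}[Terracini]\label{terracini}
Take any $u_1,\dots,u_k\in U$ and $v_1,\dots,v_k\in V$. Then $\codim\sigma_k(X)$ is at most the dimension of the space of those $\psi$ for which
\begin{equation}\label{tangent}
\psi(v_i,v_i)=0,\qquad u_i\wedge\psi(v_i,w)=0\qquad\text{for all $i$ and all $w\in V$.}
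\end{equation}
\end{lemma}

\begin{proof}
The differential of $\Phi_k$ at the given point has image $\sum_i(U\otimes v_i^2+u_i\otimes v_iV)$, whose annihilator is described by (\ref{tangent}). At every point, the rank of the differential is at most the dimension of the image of $\Phi_k$.
\end{proof}

\section{Skew-symmetric matrices and conics}\label{conics}

Let $s,e\ge0$ be integers with
$$n=2s+e,\qquad k=3s+e .$$
The Pfaffian hypersurface is the case $e=2$. Partition $\{1,\dots,k\}$ into a set $B_0$ of $e$ elements and $s$ triples $B_1,\dots,B_s$, and put $A_t=B_0\cup B_t$ for $1\le t\le s$.

Choose general vectors $u_1,\dots,u_k\in U$. We use two properties of them: any three or fewer are linearly independent, and any six or fewer of their squares are linearly independent in $S^2U$. The second holds because $S^2U$ has dimension six and is spanned by squares.

\begin{defn}
Let $K$ be the space of skew-symmetric $k\times k$ matrices $c=(c_{ij})$ such that
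\begin{equation}\label{K}
u_i\wedge\sum_{j\in A_t}c_{ij}u_j=0\qquad\text{for all } 1\le i\le k,\ 1\le t\le s .
\end{equation}
\end{defn}

\begin{lemma}\label{encode}
$\codim\sigma_k(X)\le\dim K$.
\end{lemma}

\begin{proof}
Take a basis of $V$ made of vectors $v_j$, indexed by $B_0$ and by two elements of each triple. Define the third vector of each triple $B_t$ by
$$\sum_{j\in A_t}v_j=0 .$$
Let $\psi$ satisfy (\ref{tangent}). For $i\ne j$, the bivector $\psi(v_i,v_j)$ has zero wedge product with both $u_i$ and $u_j$. Hence
$$\psi(v_i,v_j)=c_{ij}\,u_i\wedge u_j$$
for a unique scalar $c_{ij}$. With $c_{ii}=0$ this also holds for $i=j$. The matrix $c$ is skew-symmetric because $\psi$ is symmetric, and summing over $j\in A_t$ gives (\ref{K}). Since the $v_i$ span $V$, the linear map $\psi\mapsto c\in K$ is injective. Now apply Lemma~\ref{terracini}.
\end{proof}

\begin{lemma}\label{six}
If $e\le3$, then $\dim K\le\binom e2$.
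\end{lemma}

\begin{proof}
Let $c\in K$. By (\ref{K}) there are unique scalars $\lambda_{it}$ with
\begin{equation}\label{lambda}
\sum_{j\in A_t}c_{ij}u_j=\lambda_{it}u_i .
\end{equation}
Multiply by $u_i$ in $S^2U$ and sum over $i\in A_r$. The left side becomes $\sum_{i\in A_r,\,j\in A_t}c_{ij}u_iu_j$, which changes sign when $r$ and $t$ are exchanged. Therefore
\begin{equation}\label{key}
\sum_{i\in A_r}\lambda_{it}u_i^2+\sum_{i\in A_t}\lambda_{ir}u_i^2=0\qquad\text{for all }1\le r,t\le s .
\end{equation}
For $r=t$ this is a relation among $e+3\le6$ squares, so
\begin{equation}\label{diagonal}
\lambda_{it}=0\qquad\text{whenever } i\in A_t .
\end{equation}
For $r\ne t$ the terms of (\ref{key}) with $i\in B_0$ now drop out. What remains is a relation among the six squares indexed by $B_r\cup B_t$, so $\lambda_{it}=0$ for $i\in B_r$ too. Thus every $\lambda_{it}$ is zero, and (\ref{lambda}) reads
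$$\sum_{j\in B_t}c_{ij}u_j=-\sum_{j\in B_0}c_{ij}u_j\qquad\text{for all } i,t.$$
The three vectors $u_j$ with $j\in B_t$ are independent. So a row of $c$ is zero as soon as its entries in the columns $B_0$ are zero.

Suppose that the $B_0\times B_0$ block of $c$ is zero. Then the rows indexed by $B_0$ are zero. By skew-symmetry so are the columns indexed by $B_0$, and hence all the rows are zero. Thus $K$ embeds in the space of skew-symmetric $e\times e$ matrices.
\end{proof}

\section{The symmetric Strassen equation}\label{pfaffian}

Choose bases of $U$ and $V$. Then $\phi\in U\otimes S^2V$ is a triple $(P,Q,R)$ of symmetric matrices, and $S_\phi$ is defined by (\ref{S}).

\begin{prop}\label{irreducible}
For $n=2h$, the form $F(\phi)=\Pf S_\phi$, of degree $3h$, is nonzero and irreducible.
\end{prop}

\begin{proof}
For $n=2$, expanding the $6\times6$ Pfaffian gives
$$F=\det\begin{bmatrix}P_{11}&P_{12}&P_{22}\\Q_{11}&Q_{12}&Q_{22}\\R_{11}&R_{12}&R_{22}\end{bmatrix}.$$
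In general, let $L$ be the subspace on which $P,Q,R$ are block diagonal with $h$ blocks of size $2\times2$. On $L$, after a simultaneous permutation of rows and columns, $S_\phi$ is a direct sum of $h$ matrices of the case $n=2$. So
$$F|_L=\pm\,\delta_1\cdots\delta_h ,$$
where the $\delta_t$ are generic $3\times3$ determinants in disjoint sets of variables. They are irreducible and pairwise non-proportional. In particular $F\ne0$.

Let $G$ be an irreducible factor of $F$; it is homogeneous. An element $g\in GL(V)$ acts by $(P,Q,R)\mapsto(gPg^{T},gQg^{T},gRg^{T})$ and multiplies $F$ by $(\det g)^3$. Being connected, $GL(V)$ preserves each component of $\{F=0\}$, so it preserves $G$ up to scalars.

Now $G|_L$ divides $F|_L$, so it is a nonzero form of degree $\deg G>0$, and some $\delta_t$ divides it. The elements of $GL(V)$ which permute the blocks preserve $L$ and permute the $\delta_t$ transitively. Hence every $\delta_t$ divides $G|_L$, and $\deg G=3h$.
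\end{proof}

\begin{thm}[Ottaviani]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] For every $k$, the rank of $S_\phi$ is at most $2k$ on $\sigma_k(X)$.
\item[(ii)] Let $n$ be even and $k=\frac{3n}2-1$. Then $\sigma_k(X)$ is a hypersurface of degree $\frac{3n}{2}$, and its ideal is generated by $\Pf S_\phi$. In particular $\rk S_\phi=3n$ for general $\phi$. If $n\ge4$, then $\sigma_k(X)$ has expected codimension zero, so $X$ is $k$-defective.
\item[(iii)] For every $n$, the variety $\sigma_{\lfloor 3n/2\rfloor}(X)$ is the whole ambient space.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $\phi=u\otimes v^2$, the matrix $S_\phi$ is the Kronecker product of a skew-symmetric $3\times3$ matrix with $vv^{T}$, so its rank is at most $2$. The claim follows because $S_\phi$ is linear in $\phi$ and the condition $\rk S_\phi\le2k$ is closed.

(ii) Since $2k<3n$, part (i) shows that $\sigma_k(X)$ lies in $\{\Pf S_\phi=0\}$. By Proposition~\ref{irreducible}, this is a reduced and irreducible hypersurface. By Lemmas~\ref{encode} and~\ref{six} with $e=2$, we have $\codim\sigma_k(X)\le1$. So the two varieties coincide. Finally, $N-k(n+2)=2-\frac n2\le0$ for $n\ge4$.

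(iii) Apply the same two lemmas with $e=0$ if $n$ is even, and with $e=1$ if $n$ is odd.
\end{proof}

\section{The other secant varieties}\label{others}

The notation is that of Section~\ref{conics}.

\begin{lemma}\label{large}
If $e\ge3$, then $\codim\sigma_k(X)=\dim K=N-k(n+2)$.
\end{lemma}

\begin{proof}
The $e+3$ squares $u_i^2$ with $i\in A_t$ span $S^2U$, so their linear relations form a space of dimension $e-3$. By (\ref{key}) with $r=t$, the vector $(\lambda_{it})_{i\in A_t}$ is such a relation, and it depends linearly on $c$. Hence (\ref{diagonal}) holds on a subspace of $K$ of codimension at most $s(e-3)$.

The proof of Lemma~\ref{six} used $e\le3$ only to obtain (\ref{diagonal}), so this subspace has dimension at most $\binom e2$. Therefore
$$\dim K\le\binom e2+s(e-3)=\binom n2-s(n+2)=N-k(n+2).$$
Lemma~\ref{encode} and (\ref{expected}) force equality.
\end{proof}

\begin{thm}[Abo--Brambilla, {\cite[Corollary~1.4(ii)]{AB}}]
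Let $n\ge3$. Then $X$ is $k$-defective if and only if $n$ is even and $k=\frac{3n}2-1$.
\end{thm}

\begin{proof}
Let $e\in\{3,4\}$ have the parity of $n$, and put $k_0=(3n-e)/2$. By Lemma~\ref{large}, the cone over $\sigma_{k_0}(X)$ has dimension $k_0(n+2)$. Each additional summand raises the dimension by at most $n+2$, so the cone over $\sigma_k(X)$ has dimension $k(n+2)$ for every $k\le k_0$. All the values $k>k_0$ are covered by Theorem~\ref{main}.
\end{proof}

\begin{rem}\label{index}
Take $s=1$, so that $k=n+1$ and $e=n-2$. Lemmas~\ref{encode}, \ref{six} and~\ref{large} and Theorem~\ref{main} give
\begin{equation}\label{n+1}
\codim\sigma_{n+1}(X)=\dim K=
\begin{cases}1&\text{if } n=4,\\[2pt] \frac12(n+1)(n-4)&\text{if } n\ge5 ,\end{cases}
\end{equation}
in agreement with \cite[Theorem~6.8]{O}. For $n\le3$ the variety $\sigma_{n+1}(X)$ fills the space. So it is a hypersurface exactly when $n=4$.
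\end{rem}

\section{L\"uroth quartics and Darboux curves}\label{luroth}

Regard the elements of $U$ as linear forms on the plane $\PP(U^\vee)$. Then $\phi\in U\otimes S^2V$ is a symmetric matrix of linear forms, and its determinant defines a rational map $\Delta$ from $\PP(U\otimes S^2V)$ to $\PP(S^nU)$.

\begin{defn}
Lines $u_1,\dots,u_{n+1}$, no three of them concurrent, form a \emph{complete $(n+1)$-gon}. Its vertices are the points $x_{ij}=u_i\wedge u_j\in U^\vee$, for $i<j$. The \emph{Darboux locus} $\DD_n\subset\PP(S^nU)$ is the closure of the set of curves of degree $n$ containing all the vertices of some complete $(n+1)$-gon. For $n=4$ it is the locus of \emph{L\"uroth quartics}.
\end{defn}

The dimension of $\DD_n$ is computed in \cite[Theorem~6.5, Proposition~6.11]{O} with the help of Dixon's theorem on symmetric determinantal representations. It can also be read directly from $K$. The first two paragraphs of the proof below are classical; compare \cite{Bar} and \cite[\S6]{O}.

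\begin{thm}
Let $n\ge4$. Then $\DD_n$ is the closure of $\Delta(\sigma_{n+1}(X))$, and
$$\codim\DD_n=\codim\sigma_{n+1}(X).$$
Thus $\DD_4$ is an irreducible hypersurface (L\"uroth), and $\dim\DD_n=3n+2$ for $n\ge5$.
\end{thm}

\begin{proof}
Put $p_i=\prod_{j\ne i}u_j$, and define $D\colon U^{n+1}\to S^nU$ by $D(u)=\sum_ip_i$. The forms of degree $n$ vanishing at the vertices of a complete $(n+1)$-gon are exactly the combinations $\sum a_ip_i$. Indeed, such a form $f$ agrees on the line $u_i=0$ with a multiple $a_ip_i$, and then $f-\sum a_ip_i$ vanishes on $n+1$ lines, so it is zero. When no $a_i$ is zero, $\sum a_ip_i$ is proportional to $D(u_1/a_1,\dots,u_{n+1}/a_{n+1})$. So the cone over $\DD_n$ is the closure of the image of $D$.

In a general tensor $\sum_{i=1}^{n+1}u_i\otimes v_i^2$ we may rescale the vectors so that $\sum v_i=0$. In the basis $v_1,\dots,v_n$ its matrix is $\operatorname{diag}(u_1,\dots,u_n)$ with $u_{n+1}$ added to every entry. The determinant of this matrix is $D(u)$, which proves the first assertion.

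The codimension of $\DD_n$ is the corank of the differential of $D$ at a general point $u$. With $q_{ij}=\prod_{l\ne i,j}u_l$, this differential is
$$dD(m_1,\dots,m_{n+1})=\sum_{i<j}(m_i+m_j)\,q_{ij}.$$
Taking $m_j=u_j$ and the other $m_i$ zero gives $D(u)-p_j$, and these forms add up to $nD(u)$. So the image of $dD$ contains every $p_j$. A linear form on $S^nU$ annihilating this image is therefore a combination of the evaluations at the vertices.

Since $q_{ij}$ vanishes at every vertex except $x_{ij}$, these evaluations are independent. Each combination of them can thus be written as
$$f\longmapsto\sum_{i<j}c_{ij}\,\frac{f(x_{ij})}{q_{ij}(x_{ij})}$$
for a unique skew-symmetric matrix $c$. Its value on $dD(m)$ is
$$\sum_{i<j}c_{ij}\,(m_i+m_j)\wedge u_i\wedge u_j=\sum_i m_i\wedge u_i\wedge\sum_jc_{ij}u_j .$$
This vanishes for all $m$ if and only if $c$ satisfies (\ref{K}) with $s=1$. Hence $\codim\DD_n=\dim K$, and (\ref{n+1}) finishes the proof.
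\end{proof}

\begin{rem}
The pairs formed by a complete pentagon and a quartic through its vertices make up an irreducible variety of dimension $10+4=14$. It maps to $\DD_4$, which has dimension $13$, so every nonempty fiber has positive dimension. This is L\"uroth's porism: a quartic through the vertices of one complete pentagon passes through the vertices of infinitely many.
\end{rem}

\end{document}
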